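\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\Om}{\Omega}
\newcommand{\clO}{\overline{\Omega}}
\newcommand{\Dt}{\Delta}
\newcommand{\dt}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Do}{\mathcal{D}_\Omega}
\newcommand{\Apq}{{A^{p,q}_\nu}}
\newcommand{\Bpq}{{B^{p,q}_\nu}}
\newcommand{\Lpq}{{L^{p,q}_\nu}}
\newcommand{\tq}{\tilde q_{\nu,p}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Bergman spaces and Besov spaces over symmetric cones:\\
a short proof of the boundary value theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
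\maketitle

\begin{abstract}
B\'ekoll\'e, Bonami, Garrig\'os and Ricci identified the boundary values
of the Bergman space $\Apq$ of the tube over a symmetric cone with a Besov
space $\Bpq$, for $1\le q<q_{\nu,p}$. We give a short proof of their
theorem, in its whole range. The boundary value is constructed directly,
and a modulation takes the place of the density and completeness theorems
used before. For the converse, the choice of Schur test functions is
replaced by Minkowski's inequality on the triangular group, and the
critical index is read off from one gamma integral. The same estimates
give the bounds for Bergman projectors and the sharpness of the range when
$p\le2$.
\end{abstract}

\section{Introduction}

Throughout this paper $\Om$ is an irreducible symmetric cone of rank $r$
in an $n$-dimensional Euclidean space $V$. Its determinant is $\Dt$, its
base point is $\be$, and $T_\Om=V+i\Om$ is the tube over it. The reader
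may keep in mind the positive definite $r\times r$ matrices, with the
usual determinant and $\be=I$, or the light-cone, where $r=2$ and $\Dt$ is
the Lorentz form. We write
\[
a=\frac nr-1,\qquad d\mu(y)=\Dt(y)^{-n/r}\,dy,\qquad F_y(x)=F(x+iy).
\]
For $\nu>a$, the \emph{Bergman space} $\Apq$ is formed by the holomorphic
functions on $T_\Om$ with
\[
\|F\|_\Lpq=\Bigl[\int_\Om\|F_y\|_p^q\,\Dt(y)^\nu\,d\mu(y)\Bigr]^{1/q}<\infty .
\]

We normalize the Fourier transform so that
$f(x)=\int e^{i(x|\xi)}\hat f(\xi)\,d\xi$, and put
$m(D)f=\cF^{-1}(m\hat f)$. Let $\{\psi_j\}$ be the partition of unity in
$\Om$ attached to a Whitney lattice $\{\xi_j\}$ (see \S2.2). The
\emph{blocks} of a tempered distribution $f$ are the functions
$f_j=\psi_j(D)f$, and its Besov seminorm is
\begin{equation}\label{besov}
\|f\|_\Bpq=\Bigl[\sum_j\Dt(\xi_j)^{-\nu}\|f_j\|_p^q\Bigr]^{1/q}.
\end{equation}
Three indices govern the results:
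\[
q_\nu=\frac{\nu+a}{a},\qquad q_{\nu,p}=\min\{p,p'\}\,q_\nu,\qquad
\tq=\frac{\nu+a}{(\frac n{rp'}-1)_+},
\]
with the value $\infty$ when a denominator vanishes. Since
$\frac n{rp'}-1\le\frac a{p'}$, we have $2<q_\nu\le q_{\nu,p}\le\tq$. For
$q<\tq$, the \emph{Besov space} $\Bpq$ is the set of $f\in\cS'$ such that
(\ref{besov}) is finite and $f=\sum_jf_j$ in $\cS'$. Such an $f$ has its
spectrum in $\clO$, and hence a holomorphic \emph{Fourier-Laplace
extension} $\cE f(z)=(\hat f,e^{i(z|\cdot)})$ to the tube.

Our purpose is to give a simpler proof of the main result of B\'ekoll\'e,
Bonami, Garrig\'os and Ricci \cite{BBGR}. It consists of the next two
statements (Theorems 1.7 and 1.8 in the arXiv version, to which all our
references are made).

\begin{theorem}\label{th1}
Let $\nu>a$, $1\le p<\infty$ and $1\le q<\tq$. Each $F\in\Apq$ equals
$\cE f$ for exactly one $f\in\Bpq$. One has $\|f\|_\Bpq\le C\|F\|_\Lpq$,
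and $F_y\to f$ in $\Bpq$ and in $\cS'$ as $y\to0$ in $\Om$.
\end{theorem}

\begin{theorem}\label{th2}
Let $\nu>a$, $1\le p<\infty$ and $1\le q<q_{\nu,p}$. Then $\cE$ maps
$\Bpq$ onto $\Apq$, and
\[
C^{-1}\|f\|_\Bpq\le\|\cE f\|_\Lpq\le C\|f\|_\Bpq,\qquad f\in\Bpq .
\]
\end{theorem}

These theorems grew out of the study of the light-cone in \cite{BBPR}.
They were extended to vector weights by Debertol \cite{Deb}, and to
homogeneous Siegel domains by Calzi and Peloso \cite{CP}, who follow the
scheme of \cite{BBGR}. For light-cones the optimal range is now known,
thanks to the decoupling theorem of Bourgain and Demeter \cite{BD}; see
\cite{BN,BGN}. We do not enlarge the range here.

In \cite{BBGR}, Theorem \ref{th1} is first obtained on $H^2\cap\Apq$, from
the Paley-Wiener theorem for the Hardy space and a sampling theorem for
the Bergman norm. The general case then requires the density of that
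subspace and the completeness of $\Bpq$. Theorem \ref{th2} is reduced,
using the invariance of the Besov norm and the density of test functions,
to an inequality for a positive operator. That inequality is proved by a
Schur-type argument, in which one integrates generalized powers for two
opposite Jordan frames and solves $2r$ inequalities for $r$ auxiliary
exponents. Two observations allow us to do without these tools.

\begin{enumerate}
\item The blocks of the boundary value can be read directly from $F$. The
only difficulty is that they might miss a part of the spectrum lying on
$\partial\Om$. Multiplication by $e^{i\eps(z|\be)}$ moves the spectrum
into the open cone, and changes $F$ very little in $\Apq$. So no such part
exists.
\item The positive operator is the Laplace transform of the cone. On the
triangular group it is an average of right translations, each of which
multiplies the norm by an explicit factor. Minkowski's inequality bounds
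it by a gamma integral, which converges in exactly the range we need.
\end{enumerate}

We keep from \cite{BBGR} the Littlewood-Paley decomposition, the rescaling
estimates of \S3, the almost orthogonality inequality (\ref{orth}), and
the idea of reducing to a positive operator. All that we need of these is
proved below, starting from the textbook facts listed in \S2.1. The second
observation is the classical treatment of homogeneous kernels on the
half-line \cite[Ch.~IX]{HLP}, carried out on a solvable group as in Herz's
approach to the Kunze-Stein phenomenon \cite{Herz}. Weighted inequalities
for related positive operators on cones can be found in \cite{Ost,GN}. The
first step in \S4.1 is the usual construction of an inverse Laplace
transform \cite[\S7.4]{Hor}.

The proof of the two theorems ends in \S4.2. In the remaining two
subsections we recover the applications given in
\cite[Theorem 1.9]{BBGR}. Let $P_\nu$ be the orthogonal projector of
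$L^{2,2}_\nu$ onto $A^{2,2}_\nu$, let $\Do=\cF^{-1}C_c^\infty(\Om)$, and
consider the inequality
\begin{equation}\label{ext}
\|\cE f\|_\Lpq\le C\|f\|_\Bpq,\qquad f\in\Do .
\end{equation}

\begin{theorem}\label{th3}
Let $\nu>a$ and $1\le p,q<\infty$.
\begin{enumerate}
\item If $2\le q<\tq$, the boundedness of $P_\nu$ on $\Lpq$ is equivalent
to \textup{(\ref{ext})}.
\item If $q_{\nu,p}'<q<q_{\nu,p}$, then $P_\nu$ extends to a bounded
projector of $\Lpq$ onto $\Apq$.
\item If $q\ge\min\{pq_\nu,\,2q_\nu,\,\tq\}$, then \textup{(\ref{ext})}
fails and $P_\nu$ is unbounded on $\Lpq$. In particular, the range in
Theorem \ref{th2} is sharp for $p\le2$.
\end{enumerate}
\end{theorem}

\section{Whitney coverings and integrals on the cone}

The constants implicit in $\lesssim$ and $\sim$ depend only on the cone,
the exponents and the fixed cut-off functions.

\subsection{Facts about symmetric cones}

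We use the following material from \cite[Chs.~I--III, VI, VII]{FK}. The
identity component $G$ of the linear automorphism group of $\Om$ is stable
under adjoints and acts transitively, with compact stabilizers. The
polynomial $\Dt$ is homogeneous of degree $r$, and
\[
\Dt(g\xi)=\Dt(g\be)\Dt(\xi),\qquad \det g=\Dt(g\be)^{n/r},\qquad g\in G .
\]
Thus $\mu$ is $G$-invariant. We denote by $B_R(\xi)$ the open balls of the
invariant Riemannian metric; they are relatively compact in $\Om$. The
inversion $(g\be)^{-1}=(g^*)^{-1}\be$ preserves the metric and $\mu$, and
$\Dt(\xi^{-1})=\Dt(\xi)^{-1}$.

A Jordan frame $c_1,\dots,c_r$ determines a triangular subgroup $T=NA$ of
$G$, which is simply transitive on $\Om$. Under $h\mapsto h\be$, the
measure $\mu$ corresponds to a left Haar measure $dh$ on $T$. The
$A$-component of $h$ sends $\be$ to a point $\sum_l\lambda_l(h)c_l$, and
$\Dt(h\be)=\prod_l\lambda_l(h)$. (For matrices, $h\xi=\tau\xi\tau^*$ with
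$\tau$ lower triangular, and $\lambda_l=\tau_{ll}^2$.) The Lie algebra of
$N$ is a sum of root spaces indexed by the pairs $l<l'$, on which $A$ acts
by $(\lambda_{l'}/\lambda_l)^{1/2}$. They have a common dimension $d$, and
$a=(r-1)d/2$. Multiplying these eigenvalues gives the modular function
$\det\mathrm{Ad}(k)$, so that
\begin{equation}\label{modular}
\int_T\Phi(hk)\,dh=\prod_{l=1}^r\lambda_l(k)^{(2l-r-1)d/2}\int_T\Phi(h)\,dh,
\qquad k\in T,\quad\Phi\ge0 .
\end{equation}
Finally, we need the convergence criterion for Gindikin's gamma integral
\cite[Theorem VII.1.1]{FK}: for real $s_1,\dots,s_r$,
\begin{equation}\label{gamma}
\int_Te^{-(k\be|\be)}\prod_{l=1}^r\lambda_l(k)^{s_l}\,dk<\infty
\quad\Longleftrightarrow\quad s_l>(l-1)\frac d2\ \text{ for all }l .
\end{equation}

\subsection{The covering and the partition of unity}

Fix points $\xi_j=g_j\be$, with $g_j\in G$, such that the balls
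$B_{1/2}(\xi_j)$ are disjoint and the balls $B_1(\xi_j)$ cover $\Om$. Any
maximal $1$-separated set will do. Balls of equal radius have equal
measure, so for each $R$ the balls $B_R(\xi_j)$ have bounded overlap.

Put $\dt_j=\Dt(\xi_j)$ and $Q=\overline{B_3(\be)}$. By self-duality and
compactness, $(w|\eta)\sim|w|$ for $w\in\clO$ and $\eta\in Q$. Hence, for
$\xi\in g_jQ$ and $y\in\clO$,
\begin{equation}\label{const}
\Dt(\xi)\sim\dt_j,\qquad (y|\xi)\sim|g_j^*y|\sim(y|\xi_j),\qquad
|\xi|\sim|\xi_j|\sim\|g_j\| .
\end{equation}
For the last relations take $y=\be$, and note that $Q$ contains a basis of
$V$. We shall also use the inverted balls
\[
W_j=B_{1/2}(\xi_j^{-1})=(g_j^*)^{-1}B_{1/2}(\be).
\]
They are disjoint and have equal measure, and for $y\in W_j$ one has
$\Dt(y)\sim\dt_j^{-1}$ and $(y|\xi_j)\sim1$.

Choose $\varphi\in C_c^\infty(B_2(\be))$ equal to $1$ on $B_1(\be)$, and
$\chi\in C_c^\infty(B_3(\be))$ equal to $1$ on $B_2(\be)$, both with values
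in $[0,1]$. Define
\[
\varphi_j=\varphi\circ g_j^{-1},\qquad
\psi_j=\varphi_j\Big/\sum_{j'}\varphi_{j'},\qquad \chi_j=\chi\circ g_j^{-1}.
\]
The functions $\psi_j\circ g_j$ are supported in $Q$ and uniformly bounded
in $C^{n+1}$. Indeed, on $B_2(\be)$ the denominator
$\sum_{j'}\varphi\circ g_{j'}^{-1}g_j$ is at least $1$ and has a bounded
number of nonzero terms, and in these terms $g_{j'}^{-1}g_j$ belongs to
the compact set $\{g\in G: g\be\in\overline{B_4(\be)}\}$.

\subsection{Sums and Laplace integrals on $\Om$}

\begin{lemma}\label{sums}
Let $\alpha>0$ and $M>r\alpha$. Each of the sums
$\sum_j\dt_j^\alpha(1+|\xi_j|)^{-M}$ and $\sum_{|\xi_j|\le1}\dt_j^\alpha$
is finite if and only if $\alpha>a$.
\end{lemma}

\begin{proof}
By homogeneity, the measure $\Dt^\alpha d\mu$ gives mass
$\kappa\tau^{r\alpha}$ to the set $\{\xi\in\Om:(\xi|\be)<\tau\}$, for some
$\kappa\in(0,\infty]$. By (\ref{gamma}) with all $s_l=\alpha$, we have
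$\kappa<\infty$ exactly when $\alpha>a$. Now (\ref{const}) gives
\[
\kappa\lesssim\sum_{|\xi_j|\le1}\dt_j^\alpha
\lesssim\sum_j\frac{\dt_j^\alpha}{(1+|\xi_j|)^M}
\lesssim\int_\Om\frac{\Dt(\xi)^\alpha\,d\mu(\xi)}{(1+(\xi|\be))^M}
\lesssim\kappa .\qedhere
\]
\end{proof}

The next inequality is the origin of the index $q_\nu$.

\begin{proposition}\label{laplace}
Let $\nu>a$, $1\le t<q_\nu$ and $c>0$. There is a constant $C$ such that,
for all $b_j\ge0$,
\[
\int_\Om\Bigl(\sum_jb_j\,e^{-c(y|\xi_j)}\Bigr)^t\Dt(y)^\nu\,d\mu(y)
\le C\sum_j\dt_j^{-\nu}\,b_j^t .
\]
\end{proposition}

\begin{proof}
Let $b=\sum_jb_j\mathbf 1_{B_{1/2}(\xi_j)}$ and
$Lb(y)=\int_\Om e^{-(y|\xi)}b(\xi)\,d\mu(\xi)$. By (\ref{const}) and a
dilation of $y$, it is enough to show that
\[
\|Lb\|_{L^t(\Dt^\nu d\mu)}\lesssim\|b\|_{L^t(\Dt^{-\nu}d\mu)} .
\]
Write $y=(h\be)^{-1}=(h^*)^{-1}\be$ and $\xi=hk\be$, with $h,k\in T$. Then
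\[
Lb(y)=\int_Te^{-(k\be|\be)}\,b(hk\be)\,dk,\qquad
\Dt(y)^\nu=\Dt(k\be)^\nu\Dt(hk\be)^{-\nu}.
\]
Minkowski's inequality and (\ref{modular}) yield
\begin{align*}
\|Lb\|_{L^t(\Dt^\nu d\mu)}
&\le\int_Te^{-(k\be|\be)}\Dt(k\be)^{\nu/t}
\Bigl[\int_T(b^t\Dt^{-\nu})(hk\be)\,dh\Bigr]^{1/t}dk\\
&=\|b\|_{L^t(\Dt^{-\nu}d\mu)}\int_Te^{-(k\be|\be)}
\prod_{l=1}^r\lambda_l(k)^{\frac1t\left(\nu+(2l-r-1)\frac d2\right)}\,dk .
\end{align*}
By (\ref{gamma}), the last integral is finite when
$\nu>\frac d2[(r-l)+(t-1)(l-1)]$ for all $l$. This condition is affine in
$l$. It reads $\nu>a$ at $l=1$, and $\nu>(t-1)a$, that is $t<q_\nu$, at
$l=r$.
\end{proof}

\section{Besov spaces and Fourier-Laplace extensions}

In this section $\nu>a$, $1\le p\le\infty$ and $1\le q<\infty$.

\subsection{Multipliers on one block}

\begin{lemma}\label{mult}
Let $\theta_j$ be either $\psi_j$ or $\chi_j$, and let
$m\in C^\infty(\Om)$. Then
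\[
\|\cF^{-1}(m\theta_j)\|_p\lesssim\dt_j^{\frac n{rp'}}\|m\circ g_j\|_{C^{n+1}(Q)},
\qquad
\|(m\theta_j)(D)\|_{L^p\to L^p}\lesssim\|m\circ g_j\|_{C^{n+1}(Q)} .
\]
\end{lemma}

\begin{proof}
Substituting $\xi=g_j\eta$ and integrating by parts, we find
\[
|\cF^{-1}(m\theta_j)(x)|\lesssim
\dt_j^{n/r}(1+|g_j^*x|)^{-n-1}\|m\circ g_j\|_{C^{n+1}(Q)} .
\]
This gives the first bound. Its case $p=1$ and Young's inequality give the
second.
\end{proof}

Write $m_y(\xi)=e^{-(y|\xi)}$, so that $m_y\circ g_j=m_{g_j^*y}$. By the
lemma and (\ref{const}), there is $c>0$ such that, for $y\in\clO$ and fixed
real $\beta$,
\begin{align}
\|(m_y\theta_j)(D)\|_{L^p\to L^p}&\lesssim e^{-c(y|\xi_j)},\label{decay}\\
\|(\Dt^\beta m_{-y}\theta_j)(D)\|_{L^p\to L^p}&\lesssim\dt_j^\beta
\qquad\text{if }(y|\xi_j)\lesssim1 .\label{invert}
\end{align}

\subsection{Series of blocks and their extensions}

We call a sequence $u=\{u_j\}$ in $L^p$ \emph{adapted} if
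$\supp\hat u_j\subset B_2(\xi_j)$ for all $j$ and
\[
\|u\|_{p,q}:=\Bigl[\sum_j\dt_j^{-\nu}\|u_j\|_p^q\Bigr]^{1/q}<\infty .
\]
In that case $u_j=\chi_j(D)u_j$. We also set
$\sigma=\frac\nu q+\frac n{rp}$, and note that $q<\tq$ is the same as
$\sigma>a/q'$.

\begin{lemma}\label{embed}
If $q<\tq$ and $u$ is adapted, then $\sum_ju_j$ converges in $\cS'$, and
\[
\sum_j|\langle u_j,\phi\rangle|\le C(\phi)\,\|u\|_{p,q},\qquad\phi\in\cS,
\]
where $C(\phi)$ is a continuous seminorm on $\cS$.
\end{lemma}

\begin{proof}
We have $\langle u_j,\phi\rangle=\int u_j\bar\phi
=\langle u_j,\chi_j(D)\phi\rangle$. Apply Lemma \ref{mult} with
$m=\hat\phi$ and exponent $p'$. By (\ref{const}), for each $M$ there is a
Schwartz seminorm $C_M$ such that
\[
|\langle u_j,\phi\rangle|\le C_M(\phi)\,
\bigl(\dt_j^{-\nu/q}\|u_j\|_p\bigr)\,\dt_j^\sigma(1+|\xi_j|)^{-M}.
\]
For large $M$ the sequence $\dt_j^\sigma(1+|\xi_j|)^{-M}$ belongs to
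$\ell^{q'}$. This follows from Lemma \ref{sums} if $q>1$, and from
$\dt_j\lesssim|\xi_j|^r$ if $q=1$. We conclude by H\"older's inequality.
\end{proof}

Thus $\Bpq$ embeds continuously in $\cS'$. In \cite{BBGR} the Besov space
is first defined modulo distributions with spectrum in $\partial\Om$. By
the lemma, for $q<\tq$ each class contains exactly one element of our
space, namely $\sum_jf_j$, so the two definitions agree.

We recall the precise meaning of $\cE f$ when $\supp\hat f\subset\clO$. Take
a smooth function $\omega$, bounded together with all its derivatives,
equal to $1$ near $\clO$ and supported within a bounded Euclidean distance
of $\clO$. For $z\in T_\Om$ the function $\omega e^{i(z|\cdot)}$ lies in
$\cS$, and $\cE f(z)=(\hat f,\omega e^{i(z|\cdot)})$. The Fourier transform
of $(\cE f)_y$ is $m_y\hat f$, so $\cE$ is injective. Also, $(\cE f)_y$ is
the convolution of $f$ with a Schwartz function. Hence, if $u$ is adapted
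and $f=\sum_ju_j$ in $\cS'$, then
\begin{equation}\label{series}
(\cE f)_y=\sum_j(m_y\chi_j)(D)u_j\qquad\text{pointwise and in }\cS'.
\end{equation}

\section{Bergman spaces and their projectors}

\subsection{The proof of Theorem \ref{th1}}

Let $F\in\Apq$. Write $F(x+i\be)$ as the mean of $F$ over a small Euclidean
ball. The inequalities of H\"older and Minkowski give
\begin{equation}\label{mean}
|F(i\be)|+\|F_\be\|_p\lesssim\|F\|_\Lpq .
\end{equation}
Applied to $z\mapsto F(x+gz)$, where $g\be=y$, this shows that
$\|F_y\|_\infty\lesssim\Dt(y)^{-\sigma}\|F\|_\Lpq$.

\medskip\noindent\emph{Step 1: the spectrum.}
For $\theta\in C_c^\infty(V)$, the function $\hat\theta$ is entire and
decays rapidly in $x$, locally uniformly in $y$. By Cauchy's theorem,
\[
(U,\theta):=\int_VF(x+iy)\,\hat\theta(x+iy)\,dx
=(m_{-y}\widehat{F_y},\theta)
\]
is independent of $y\in\Om$. So $U$ is a distribution on $V$, not yet known
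to be tempered, with $\widehat{F_y}=m_yU$ for every $y\in\Om$.

If $\xi_0\notin\clO$, self-duality provides $y\in\Om$ with $(y|\xi)<-1$ for
$\xi$ near $\xi_0$. For $\theta$ supported there, we have
$\|\hat\theta(\cdot+i\tau y)\|_1=O(\tau^{n+1}e^{-\tau})$ as
$\tau\to\infty$, while $\|F_{\tau y}\|_\infty$ stays bounded. Thus
$(U,\theta)=0$, and $\supp U\subset\clO$.

\medskip\noindent\emph{Step 2: the blocks.}
Put $u_j=\cF^{-1}(\psi_jU)$. Then $u_j=(m_{-y}\psi_j)(D)F_y$ for every
$y\in\Om$, and (\ref{invert}) gives $\|u_j\|_p\lesssim\|F_y\|_p$ for
$y\in W_j$. Integrating over these disjoint balls, we obtain
\begin{equation}\label{lower}
\|u\|_{p,q}^q\lesssim\sum_j\int_{W_j}\|F_y\|_p^q\,\Dt(y)^\nu\,d\mu(y)
\le\|F\|_\Lpq^q .
\end{equation}
By Lemma \ref{embed}, the formula $SF=\sum_ju_j$ defines a continuous linear
map $S\colon\Apq\to\cS'$.

\medskip\noindent\emph{Step 3: the identity $\widehat{SF}=U$.}
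By definition $\widehat{SF}=\sum_j\psi_jU$. This equals $U$ if
$\supp U\subset\Om$, because the support of a test function then meets
$\supp U$ in a compact subset of $\Om$. In general, consider
\[
F^\eps(z)=e^{i\eps(z|\be)}F(z),\qquad\eps>0 .
\]
Since $|F^\eps|\le|F|$, dominated convergence shows that $F^\eps\to F$ in
$\Apq$ as $\eps\to0$. The distribution attached to $F^\eps$ in Step 1 is
$U(\cdot-\eps\be)$, whose support lies in $\clO+\eps\be\subset\Om$.
Therefore $\widehat{SF^\eps}=U(\cdot-\eps\be)$. Letting $\eps\to0$, we get
$\widehat{SF}=U$.

Consequently $f=SF$ has blocks $f_j=u_j$, belongs to $\Bpq$, and satisfies
$\cE f=F$. It is unique because $\cE$ is injective, and (\ref{lower}) is the
required estimate.

\medskip\noindent\emph{Step 4: the boundary limit.}
By (\ref{series}), $F_y-f$ is the sum in $\cS'$ of its blocks
$((m_y-1)\chi_j)(D)f_j$. Their $L^p$ norms are at most $C\|f_j\|_p$, by
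(\ref{decay}). For fixed $j$ they tend to $0$ with $y$, by Lemma
\ref{mult}. Dominated convergence in $j$ gives $F_y\to f$ in $\Bpq$, and
hence in $\cS'$.\qed

\subsection{The proof of Theorem \ref{th2}}

In view of Theorem \ref{th1}, only the upper bound remains to be shown. It
is the case $u_j=f_j$ of the following statement.

\begin{proposition}\label{synth}
Let $\nu>a$, $1\le p\le\infty$ and $1\le q<q_{\nu,p}$. If $u$ is adapted and
$f=\sum_ju_j$, then $\|\cE f\|_\Lpq\lesssim\|u\|_{p,q}$.
\end{proposition}

\begin{proof}
Let $s=\min\{p,p',q\}$ and $t=q/s$, so that $1\le t<q_\nu$. For finite
sequences in $L^p$ we have
\begin{equation}\label{orth}
\Bigl\|\sum_j\chi_j(D)v_j\Bigr\|_p\lesssim\Bigl[\sum_j\|v_j\|_p^s\Bigr]^{1/s}.
\end{equation}
Indeed, for the pairs $(p,s)=(1,1)$ and $(\infty,1)$ this follows from
Lemma \ref{mult}, and for $(2,2)$ from Plancherel's theorem and bounded
overlap. The Riesz-Thorin theorem for mixed norms \cite{BP} gives it with
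the exponent $\min\{p,p'\}$, and so with any smaller one.

Take $v_j=(m_y\chi_j)(D)u_j$, for which $\chi_j(D)v_j=v_j$. From
(\ref{series}), Fatou's lemma, (\ref{orth}) and (\ref{decay}) we get
\[
\|(\cE f)_y\|_p^q\lesssim
\Bigl(\sum_j\|u_j\|_p^s\,e^{-cs(y|\xi_j)}\Bigr)^t .
\]
Now integrate, using Proposition \ref{laplace} with $b_j=\|u_j\|_p^s$.
\end{proof}

\subsection{Bounds for the Bergman projector}

We turn to Theorem \ref{th3}, so that $p,q<\infty$ from now on. Bounded
overlap and Lemma \ref{mult} show that
\begin{equation}\label{overlap}
\Bigl\|\sum_ju_j\Bigr\|_\Bpq\lesssim\|u\|_{p,q}
\end{equation}
for every adapted sequence whose series converges in $\cS'$. Hence $\Do$ is
dense in $\Bpq$ when $q<\tq$: keep finitely many blocks $f_j$, and multiply
them by $\phi(\eps x)$, where $\hat\phi\in C_c^\infty$ and $\phi(0)=1$. For
such $q$, Fatou's lemma then extends (\ref{ext}), if it holds, to all of
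$\Bpq$.

The kernel of $P_\nu$ is a positive multiple of
$\int_\Om e^{i(z-\bar w|\xi)}\Dt(\xi)^\nu d\xi$; see \cite[Ch.~XIII]{FK}.
Let $\mathcal C$ be the set of $H\in L^{2,2}_\nu\cap\Lpq$ such that $H_y=0$
for $y$ outside some compact subset of $\Om$. It is dense in that
intersection for the sum of the two norms. For $H\in\mathcal C$ we have
\begin{equation}\label{factor}
P_\nu H=c_\nu\,\cE(RH),\qquad\text{where}\quad
\widehat{RH}=\mathbf 1_\Om\,\Dt^\nu\int_\Om m_y\widehat{H_y}\,\Dt(y)^\nu\,d\mu(y)
\end{equation}
and $c_\nu>0$. This is Fubini's theorem when $H$ has compact support, and
follows in general by truncation in $x$. Note that $RH$ lies in $L^2$, and
so is the sum of its blocks.

\begin{lemma}\label{R}
\textup{(i)} If $q'<q_{\nu,p}$, then $\|RH\|_\Bpq\lesssim\|H\|_\Lpq$ for
$H\in\mathcal C$.

\textup{(ii)} For any $q$, each $f\in\Do$ equals $RH$ for some
$H\in\mathcal C$ with $\|H\|_\Lpq\lesssim\|f\|_\Bpq$.
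\end{lemma}

\begin{proof}
For (i) we argue by duality, as in \cite[\S4.3]{BBGR}. Given finitely many
$w_j\in\cS$, put $u_j=(\Dt^\nu\psi_j)(D)w_j$. Then
$\|u_j\|_{p'}\lesssim\dt_j^\nu\|w_j\|_{p'}$ by (\ref{invert}). Plancherel's
theorem and Proposition \ref{synth}, with the exponents $p',q'$, give
\[
\Bigl|\sum_j\langle(RH)_j,w_j\rangle\Bigr|
=\Bigl|\Bigl\langle H,\cE\sum_ju_j\Bigr\rangle_{L^{2,2}_\nu}\Bigr|
\lesssim\|H\|_\Lpq
\Bigl[\sum_j\bigl(\dt_j^{\nu/q}\|w_j\|_{p'}\bigr)^{q'}\Bigr]^{1/q'} .
\]
The converse of H\"older's inequality yields (i). For (ii), define
\[
H_y=\mu(W_j)^{-1}\Dt(y)^{-\nu}\,(\Dt^{-\nu}m_{-y}\chi_j)(D)f_j,\qquad y\in W_j,
\]
and $H_y=0$ for all other $y$. Then $RH=\sum_jf_j=f$, the sum being finite.
By (\ref{invert}), $\|H_y\|_p\lesssim\|f_j\|_p$ on $W_j$, which gives the
bound.
\end{proof}

By (ii) and (\ref{factor}), the boundedness of $P_\nu$ implies (\ref{ext}),
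whatever the value of $q$. By (i), the converse holds when
$q'_{\nu,p}<q<\tq$. This proves part 1 of Theorem \ref{th3} and, together
with Theorem \ref{th2}, the boundedness in part 2. In the latter case the
extension of $P_\nu$ takes values in the closed subspace $\Apq$. It fixes
$\cE(\Do)\subset A^{2,2}_\nu$, which is dense in $\Apq$ by Theorem
\ref{th2}. So it is a projector onto $\Apq$.

\subsection{Necessary conditions}

It remains to prove that (\ref{ext}) forces $q<\tq$ and
$q<\min\{p,2\}\,q_\nu$. Below, $j$ runs over an arbitrary finite set of
indices with $|\xi_j|\le1$, and $b_j\ge0$. We first observe that, for
$\rho\ge1$ and $\beta>0$, a uniform inequality
\begin{equation}\label{seq}
\Bigl[\sum_jb_j^\rho\Bigr]^{1/\rho}\lesssim
\Bigl[\sum_j\dt_j^{-\beta}b_j^q\Bigr]^{1/q}
\end{equation}
implies $a(q-\rho)<\beta\rho$. This is trivial if $q\le\rho$. If $q>\rho$,
the choice $b_j=\dt_j^{\beta/(q-\rho)}$ shows that the sums
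$\sum_j\dt_j^{\beta\rho/(q-\rho)}$ are bounded, and Lemma \ref{sums}
applies.

Assume (\ref{ext}). By (\ref{mean}) and (\ref{overlap}), every finite
adapted sequence in $\cS$, with sum $f$, satisfies
\[
|\cE f(i\be)|+\|(\cE f)_\be\|_p\lesssim\|u\|_{p,q}.
\]
Take first $u_j=b_j\dt_j^{-n/r}\cF^{-1}\varphi_j$. Then
$\cE f(i\be)\sim\sum_jb_j$ and $\|u_j\|_p\sim b_j\dt_j^{-n/(rp)}$. So
(\ref{seq}) holds with $\rho=1$ and $\beta=\sigma q$. It follows that
$\sigma>a/q'$, that is, $q<\tq$.

Next let $\rho=\min\{p,2\}$. Choose $\phi\in\cS$ with $\|\phi\|_p=1$ and
$\xi_j+\supp\hat\phi\subset B_2(\xi_j)$ for the finitely many $j$ involved,
and put
\[
v_j(x)=\pm\,b_j\,e^{i(x|\xi_j)}\phi(x-x_j).
\]
We can arrange that $\|\sum_jv_j\|_p\ge\frac12[\sum_jb_j^\rho]^{1/\rho}$.
If $p\le2$, move the points $x_j$ far apart, so that $\|\sum_jv_j\|_p^p$
tends to $\sum_jb_j^p$. If $p>2$, take $x_j=0$; by Jensen's inequality, the
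mean of $\|\sum_jv_j\|_p^p$ over all signs is at least
$[\sum_jb_j^2]^{p/2}$. Now let $u_j=(m_{-\be}\chi_j)(D)v_j$. Then
$(\cE f)_\be=\sum_jv_j$, and $\|u_j\|_p\lesssim b_j$ by (\ref{invert}). So
(\ref{seq}) holds with $\beta=\nu$, and $q<\rho q_\nu$. This completes the
proof of Theorem \ref{th3}.\qed

\medskip
The test with random signs is that of \cite[\S4.4]{BBGR}. Separation by
translations is also a standard device (see \cite[Ch.~5]{CP} for related
necessary conditions). Here it replaces the explicit holomorphic function
with a logarithmic factor which is used in \cite{BBGR} for $p\le2$.

\end{document}
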